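\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}

\title{A short proof of the null-state equations and Ward identities for the $W_3$ conformal blocks at $c=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lafay, Le and Roussillon proved that certain functions of $d$ variables, built from Specht polynomials, solve the $d+8$ partial differential equations (PDEs) attached to $d$ degenerate fields of the $W_3$ algebra at central charge $c=2$. We give a short and elementary proof of their theorem. To each such function we associate a rational function $w$ of one auxiliary variable, and we expand $w$ at its poles by evaluating a cubic polynomial. The $d$ third-order equations express the constant terms of these expansions, and the five second-order equations express the decay of $w$ at infinity. Both types of degenerate fields are treated at once, without fusion or representation theory.
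\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}
\setcounter{tocdepth}{2}
\tableofcontents}

\section{Introduction}

\subsection*{Background}
One of the basic discoveries of two-dimensional Conformal Field Theory (CFT) is that correlation functions of degenerate fields obey linear differential equations \cite{BPZ}. For the Virasoro algebra, the first interesting equations have order two, and they also govern the partition functions of multiple Schramm-Loewner evolutions. At $c=1$ they have solutions which are products of powers of the differences $x_j-x_i$, as can be checked by direct substitution \cite[Proposition 4.8]{KP}, \cite[Lemmas 6.4 and 6.5]{PW}. These solutions and their fused versions are related to Specht polynomials in \cite{LPR}.

For the $W_3$ algebra of Zamolodchikov \cite{Zam}, the fundamental degenerate fields have null vectors at levels one, two and three, which lead to equations of order three \cite{BW,FLit}. Lafay, Le and Roussillon \cite{LLR} wrote down the resulting system for $d$ such fields. It consists of $d$ null-state equations and eight global Ward identities. Their main theorem states that, at $c=2$, the system is solved by explicit functions $\U_T$ indexed by fillings $T$ of a rectangle with three rows. They also showed that these functions describe the scaling limits of connection probabilities in the triple dimer model.

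The proof in \cite[Section 5]{LLR}, which is the only one we know of, has several stages. A third-order system for Specht polynomials is first verified case by case, and gives the null-state equations when all fields have the same type. Fields of the other type are then created one at a time by fusion, which requires four orders of a Frobenius expansion. Finally, the five second-order Ward identities are checked one by one, by symmetrizing triple sums with the help of a list of combinatorial identities.

\subsection*{Brief description of our results}
We prove the same theorem from a single Laurent expansion. We encode $T$ by vectors $\nu_1,\dots,\nu_d\in\mathbb R^3$, and we set
\[
J(z)=\sum_{i=1}^d\frac{\nu_i}{z-x_i},\qquad w(z)=J_1(z)J_2(z)J_3(z).
\]
At any pole $x_m$, two of the three components of $J$ have the same residue. Their poles can therefore be removed simultaneously from the product $\prod_a(y+J_a)$ by a suitable choice of $y$. This gives the expansion of $w$ at $x_m$, up to and including the constant term, in terms of derivatives of $\U_T$. The null-state equations and the second-order Ward identities then follow from the fact that a rational function vanishing at infinity is the sum of its principal parts.

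The choice of $w$ comes from physics. It is the spin-three current in the free boson realization of the $W_3$ algebra, due to Fateev and Zamolodchikov \cite{FZ} and to Fateev and Lukyanov \cite{FLuk}. At $c=2$ the currents of this realization are elementary symmetric polynomials in three bosonic currents; see Gavrylenko and Marshakov \cite[Section 2.1]{GM}, and Gavrylenko, Iorgov and Lisovyy \cite[Section 3]{GIL}, who also study degenerate fields in this setting. The way we group the terms of the differential operators retraces their formal derivation in the appendix of \cite{LLR}, and our argument for M\"obius covariance is that of \cite{PW,LLR} in vector notation. Our contribution is to turn the free field picture into a direct proof. No result from these works is used in it.

\subsection*{Organization of the paper}
Section \ref{sec:results} recalls the definitions of \cite{LLR} and states the theorem. Section \ref{sec:proof} contains the whole proof. The Appendix, on which nothing depends, translates the proof into the language of CFT.

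\section{Formulation of the main result}\label{sec:results}

\subsection{Notations}
We work on $\mathcal H_d=\{(x_1,\dots,x_d)\in\mathbb R^d: x_1<\dots<x_d\}$, and we abbreviate $\partial_i=\partial_{x_i}$ and $x_{ij}=x_i-x_j$. We fix $\varsigma=(s_1,\dots,s_d)\in\{1,2\}^d$ such that $n=\sum_i s_i$ is divisible by $3$, and we put $q_i=(-1)^{s_i+1}$ and $\pi=(n/3,n/3,n/3)$. For $\beta>0$, the central charge and the conformal dimension are $c=2-24(\beta-\beta^{-1})^2$ and $h=4\beta^2/3-1$. In particular, $c=2$ means $h=1/3$.

\subsection{Definitions}

\subsubsection{The space $\mathcal S^{(c)}_\varsigma$}
Consider the differential operators
\begin{align}\label{defD}
\mathcal D^{(m)}_{\varsigma,c}={}&q_m\partial_m^3+\frac{3(h+1)}4\sum_{i\ne m}\frac{q_m\partial_m\partial_i+q_i\partial_i^2}{x_{im}}\\
\nonumber&+\frac{3(h+1)}{32}\sum_{i\ne m}\frac{[(5+h)q_m-(5h+1)q_i]\partial_i-4[2hq_m+(h+1)q_i]\partial_m}{x_{im}^2}\\
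\nonumber&-\frac{h(h+1)(h+5)}{16}\sum_{i\ne m}\frac{q_i+3q_m}{x_{im}^3}
+\frac{3(h+1)^2}{8}\sum_{i\ne m}\sum_{j\ne i,m}\frac{q_i}{x_{mi}}\left(\frac h{x_{ji}^2}-\frac{\partial_j}{x_{ji}}\right)
\end{align}
and
\begin{align}\label{defM}
\mathcal M^{(m)}_{\varsigma,c}={}&\sum_{i}q_ix_i^{m-1}\bigg[\partial_i^2-\frac{h+1}2\sum_{j\ne i}\left(\frac h{x_{ji}^2}-\frac{\partial_j}{x_{ji}}\right)\bigg]\\
\nonumber&+\frac{(m-1)(5h+1)}8\sum_iq_ix_i^{m-2}\partial_i+\frac{(m-1)(m-2)h(5h+1)}{24}\sum_iq_ix_i^{m-3}.
\end{align}
In each term, the coefficient multiplies after the derivatives have acted. Four conditions are imposed on a smooth function $f:\mathcal H_d\to\mathbb R$. The first two are the null-state equations and the second-order Ward identities:
\begin{align}
\label{BPZ}\tag{$W_3$-BPZ}\mathcal D^{(m)}_{\varsigma,c}f&=0,\qquad m=1,\dots,d,\\
\label{WI}\tag{WI}\mathcal M^{(m)}_{\varsigma,c}f&=0,\qquad m=1,\dots,5.
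\end{align}
The third asks that, for each real M\"obius transformation $\varphi$ with $(\varphi(x_1),\dots,\varphi(x_d))\in\mathcal H_d$,
\begin{equation}\label{COV}\tag{COV}
f(\varphi(x_1),\dots,\varphi(x_d))=\prod_{i=1}^d|\varphi'(x_i)|^{-h}\,f(x_1,\dots,x_d).
\end{equation}
Differentiating at $\varphi=\mathrm{id}$ gives the three first-order Ward identities. The fourth asks for constants $C,p>0$ such that
\begin{equation}\label{POW}\tag{POW}
|f(x_1,\dots,x_d)|\le C\prod_{i<j}\max\big(x_{ji}^{\,p},\,x_{ji}^{-p}\big).
\end{equation}

\begin{definition}
$\mathcal S^{(c)}_\varsigma$ is the real vector space of functions satisfying \eqref{BPZ}, \eqref{WI}, \eqref{COV} and \eqref{POW}.
\end{definition}

\subsubsection{The space $\mathcal C^{(c=2)}_\varsigma$}
Let $\mathrm{Fill}^\pi_\varsigma$ be the set of fillings of the Young diagram of $\pi$ in which each $i\in\{1,\dots,d\}$ occurs $s_i$ times. If $T_{a,b}$ is the entry of such a filling $T$ in row $a$ and column $b$, the Specht polynomial of the transposed filling is
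\[
\mathcal P_{T^t}=\prod_{a=1}^3\ \prod_{b<b'}\big(x_{T_{a,b'}}-x_{T_{a,b}}\big).
\]

\begin{definition}
The space of $W_3$ conformal blocks $\mathcal C^{(c=2)}_\varsigma$ is the span of the functions
\begin{equation}\label{defU}
\U_T=\mathcal P_{T^t}\prod_{1\le i<j\le d}x_{ji}^{-s_is_j/3},\qquad T\in\mathrm{Fill}^\pi_\varsigma.
\end{equation}
\end{definition}

These are the definitions of \cite[Section 2.2]{LLR}, up to two misprints there: the determinant of $\varphi$ should be nonzero, and the product in \eqref{defU} should stop at $d$ rather than $n$.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 1]{LLR}}]\label{thm:main}
For every $\varsigma$ as above, $\mathcal C^{(c=2)}_\varsigma\subseteq\mathcal S^{(c=2)}_\varsigma$.
\end{theorem}

Our proof applies to every filling, so it does not require a basis of $\mathcal C^{(c=2)}_\varsigma$. It is specific to $c=2$, and it does not replace the fusion lemma of \cite{LLR}, which is of independent interest for other central charges. We do not address the opposite inclusion, which is \cite[Conjecture 1]{LLR}.

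\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on $h=1/3$. By linearity, it is enough to consider a single $\U_T$. We may assume that no row of $T$ has a repeated entry, since otherwise $\U_T=0$. We need three lemmas. Lemmas \ref{lem:weights} and \ref{lem:operators} rewrite the function and the operators, and Lemma \ref{lem:expansion} is the Laurent expansion which links them.

\subsection{Weights and currents}
Let $\chi_i\in\{0,1\}^3$ be the indicator vector of the $s_i$ rows of $T$ containing $i$, and define
\[
\nu_i=\chi_i-\frac{s_i}3(1,1,1),\qquad \U=\prod_{i<j}x_{ji}^{\,\nu_i\cdot\nu_j}.
\]

\begin{lemma}\label{lem:weights}
Each $q_i\nu_i$ is a permutation of $(\frac23,-\frac13,-\frac13)$. Moreover, $\sum_i\nu_i=0$ and $\U_T=\pm\,\U$.
\end{lemma}

\begin{proof}
The first claim is immediate from the definition. The second holds because every row has $n/3$ entries. For the third, the multiplicity of $x_{ji}$ in $\mathcal P_{T^t}$ is $\chi_i\cdot\chi_j$, and $\chi_i\cdot\chi_j-s_is_j/3=\nu_i\cdot\nu_j$.
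\end{proof}

Next, we introduce the operators
\begin{align*}
\LL_r^{(m)}&=\sum_{i\ne m}\left(\frac{r-1}{3x_{im}^r}-\frac{\partial_i}{x_{im}^{r-1}}\right),\qquad r=2,3,\\
\N^{(m)}&=\partial_m\big(\partial_m^2-\LL_2^{(m)}\big)+\tfrac13\LL_3^{(m)},\\
\W_i(z)&=q_i\left(\frac2{27(z-x_i)^3}+\frac1{3(z-x_i)^2}\,\partial_i+\frac1{z-x_i}\Big(\partial_i^2-\tfrac23\LL_2^{(i)}\Big)\right).
\end{align*}

\begin{lemma}\label{lem:operators}
We have
\begin{equation}\label{eq:operators}
\mathcal D^{(m)}_{\varsigma,2}=q_m\N^{(m)}-\sum_{i\ne m}\W_i(x_m),\qquad
\sum_{i=1}^d\W_i(z)=\sum_{m\ge1}z^{-m}\mathcal M^{(m)}_{\varsigma,2},
\end{equation}
where the last series is the expansion at $z=\infty$.
\end{lemma}

\begin{proof}
At $h=1/3$, the four fractions in front of the sums in \eqref{defD} are $1,\frac18,\frac4{27},\frac23$. Separating $q_m$ from the other $q_i$ gives
\begin{align*}
\mathcal D^{(m)}_{\varsigma,2}={}&q_m\bigg[\partial_m^3+\sum_{i\ne m}\left(\frac{\partial_m\partial_i}{x_{im}}+\frac{2\partial_i-\partial_m}{3x_{im}^2}-\frac4{9x_{im}^3}\right)\bigg]\\
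&+\sum_{i\ne m}\frac{q_i}{x_{im}}\bigg[\partial_i^2-\frac{\partial_i+2\partial_m}{3x_{im}}-\frac4{27x_{im}^2}-\frac23\sum_{j\ne i,m}\left(\frac1{3x_{ji}^2}-\frac{\partial_j}{x_{ji}}\right)\bigg].
\end{align*}
The first bracket is $\partial_m^3-\LL_2^{(m)}\partial_m-\frac23\LL_3^{(m)}$. This equals $\N^{(m)}$, because $[\partial_m,\LL_2^{(m)}]=\LL_3^{(m)}$. In the second bracket, the sum over $j$ is $\LL_2^{(i)}-\frac1{3x_{im}^2}-\frac{\partial_m}{x_{im}}$. This bracket is therefore $\partial_i^2-\frac23\LL_2^{(i)}-\frac{\partial_i}{3x_{im}}+\frac2{27x_{im}^2}$, and multiplying it by $q_i/x_{im}$ gives $-\W_i(x_m)$.

The coefficient of $z^{-m}$ in $(z-x)^{-r}$ is $\binom{m-1}{r-1}x^{m-r}$. Hence the coefficient of $z^{-m}$ in $\W_i(z)$ is
\[
q_i\left(x_i^{m-1}\Big(\partial_i^2-\tfrac23\LL_2^{(i)}\Big)+\frac{m-1}3x_i^{m-2}\partial_i+\frac{(m-1)(m-2)}{27}x_i^{m-3}\right),
\]
and the sum over $i$ is \eqref{defM} at $h=1/3$.
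\end{proof}

Finally, let $J(z)=\sum_i\nu_i/(z-x_i)$. Its three components add up to zero, so that
\begin{equation}\label{eq:cubic}
(y+J_1)(y+J_2)(y+J_3)=y^3-t\,y+w,\qquad t=J_1^2-J_2J_3,\quad w=J_1J_2J_3.
\end{equation}
As functions of $z$, both $t$ and $w$ are rational, vanish at infinity, and have poles only at $x_1,\dots,x_d$. Each of them is thus the sum of its principal parts.

\begin{lemma}\label{lem:expansion}
For each $m=1,\dots,d$, as $z\to x_m$,
\begin{equation}\label{eq:local}
w(z)\,\U=\W_m(z)\,\U+q_m\N^{(m)}\U+O(z-x_m).
\end{equation}
Consequently,
\begin{equation}\label{eq:global}
w(z)\,\U=\sum_{i=1}^d\W_i(z)\,\U.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=z-x_m$ and $\LL_r=\LL_r^{(m)}$. Permuting the coordinates of $\mathbb R^3$ does not change $\U$, $t$ or $w$, so we may assume that $q_m\nu_m=(\frac23,-\frac13,-\frac13)$. Put
\[
K(z)=q_m\sum_{i\ne m}\frac{\nu_i}{z-x_i},\qquad k=K_1=-K_2-K_3,\qquad g=K_2K_3.
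\]
Then $q_mJ=(k+\frac2{3u},\,K_2-\frac1{3u},\,K_3-\frac1{3u})$. Substituting this into $t=J_1^2-J_2J_3$, and into \eqref{eq:cubic} at $y=q_m/(3u)$, we obtain
\begin{equation}\label{eq:tw}
t=\frac1{3u^2}+\Big(\frac1u+k\Big)k-g,\qquad
q_mw=\frac t{3u}-\frac1{27u^3}+\Big(\frac1u+k\Big)g.
\end{equation}

The logarithmic derivative of $\U$ in $x_m$ is $q_m\nu_m\cdot K(x_m)=k(x_m)$. Let $F$ be either $k$ or $g$. Then $F(z)$ is regular at $z=x_m$ and does not involve the variable $x_m$, so that $\partial_m(F(x_m)\,\U)=(F'+kF)(x_m)\,\U$. By Taylor's formula,
\begin{equation}\label{eq:rule}
\Big(\frac1u+k(z)\Big)F(z)\,\U=\frac{F(x_m)\,\U}u+\partial_m\big(F(x_m)\,\U\big)+O(u).
\end{equation}
We apply this rule to the two identities \eqref{eq:tw} in turn.

For $F=k$, it gives
\begin{equation}\label{eq:tlocal}
t\,\U=\Big(\frac1{3u^2}+\frac1u\,\partial_m+\partial_m^2-g(x_m)\Big)\U+O(u).
\end{equation}
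This determines the principal part of $t$ at every pole. Summing these parts and expanding again at $x_m$, we find
\begin{equation}\label{eq:tglobal}
t\,\U=\sum_{i=1}^d\Big(\frac1{3(z-x_i)^2}+\frac1{z-x_i}\,\partial_i\Big)\U
=\Big(\frac1{3u^2}+\frac1u\,\partial_m+\LL_2+u\LL_3\Big)\U+O(u^2).
\end{equation}
The constant terms of \eqref{eq:tlocal} and \eqref{eq:tglobal} must agree, so $g(x_m)\,\U=(\partial_m^2-\LL_2)\,\U$ on all of $\mathcal H_d$.

We now insert this relation, \eqref{eq:tglobal}, and \eqref{eq:rule} for $F=g$ into the second identity of \eqref{eq:tw}:
\[
q_mw\,\U=\bigg(\frac2{27u^3}+\frac1{3u^2}\,\partial_m+\frac1u\Big(\partial_m^2-\tfrac23\LL_2\Big)+\partial_m\big(\partial_m^2-\LL_2\big)+\tfrac13\LL_3\bigg)\U+O(u).
\]
This is \eqref{eq:local}. In particular $\W_m(z)\,\U$ is the principal part of $w(z)\,\U$ at $x_m$, and \eqref{eq:global} follows.
\end{proof}

\subsection{Proof of ($W_3$-BPZ)}
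The constant term of $w(z)\,\U$ at $z=x_m$ equals $q_m\N^{(m)}\U$ by \eqref{eq:local}, and it equals $\sum_{i\ne m}\W_i(x_m)\,\U$ by \eqref{eq:global}. According to \eqref{eq:operators}, the difference of these two expressions is $\mathcal D^{(m)}_{\varsigma,2}\,\U$, which therefore vanishes.

\subsection{Proof of (COV) and (POW)}
Lemma \ref{lem:weights} gives $|\nu_i|^2=\frac23$ and $\sum_j\nu_j=0$. For $\varphi$ as in \eqref{COV} and $i<j$, we have $\varphi(x_j)-\varphi(x_i)=x_{ji}\,|\varphi'(x_i)\varphi'(x_j)|^{1/2}$. Thus, when $\varphi$ is applied to the arguments of $\U$, the factor $|\varphi'(x_i)|$ appears with exponent
\[
\frac12\sum_{j\ne i}\nu_i\cdot\nu_j=-\frac12|\nu_i|^2=-\frac13,
\]
which is \eqref{COV}. Since $|\nu_i\cdot\nu_j|\le\frac23$, the bound \eqref{POW} holds with $C=1$ and $p=\frac23$.

\subsection{Proof of (WI)}
Since $\sum_i\nu_i=0$, we have $J(z)=O(z^{-2})$ as $z\to\infty$. By \eqref{eq:operators} and \eqref{eq:global},
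\[
\sum_{m\ge1}z^{-m}\mathcal M^{(m)}_{\varsigma,2}\,\U=J_1(z)J_2(z)J_3(z)\,\U=O(z^{-6}).
\]
Hence $\mathcal M^{(m)}_{\varsigma,2}\,\U=0$ for $m=1,\dots,5$, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}
Lemma \ref{lem:expansion} does not use the relation $\sum_i\nu_i=0$. For fillings of any Young diagram with at most three rows, the same proof therefore gives \eqref{BPZ}. It also gives \eqref{WI} for $m=1,2$, because $w(z)=O(z^{-3})$ in all cases. This recovers the extensions to non-rectangular shapes noted in \cite[Section 5]{LLR}.
\end{remark}

\appendix

\section{Informal interpretation in CFT}

The vectors $\nu_i$ are weights of the two fundamental representations of $\mathfrak{sl}_3$, and $\U$ is the correlation function of free boson vertex operators with these charges. The functions $J$, $t$ and $w$ are the expectation values, in the presence of these operators, of the bosonic current, the stress tensor and the spin-three current \cite{GM,GIL}. Equations \eqref{eq:tglobal} and \eqref{eq:global} are the local Ward identities. The coefficients of $u^{-2}$, $u^{-1}$ and $u^0$ in \eqref{eq:local} express the relations
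\[
qW_{-1}=\tfrac13L_{-1},\qquad qW_{-2}=L_{-1}^2-\tfrac23L_{-2},\qquad qW_{-3}=L_{-1}^3-L_{-1}L_{-2}+\tfrac13L_{-3}
\]
on a degenerate field of type $q=\pm1$. Up to the normalization of the spin-three current, these are the null-vector relations of \cite{FLit} and \cite[Appendix A]{LLR} at $c=2$. All three are thus contained in the two identities \eqref{eq:tw}.

\end{document}
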